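# Complex orientations of real algebraic surfaces from one invariant chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viro showed that if a real algebraic surface has no first homology mod 2, and its real part is homologous mod 2 to a real curve, then the real part has a canonical pair of opposite orientations away from that curve. We give a short proof by arithmetic with simplicial chains. The sum of the real part and the curve is the reduction mod 2 of a conjugation-invariant integral boundary. The coefficients of this boundary on the real part, read mod 4, are the orientation.

## 1. The theorem, and what is new

Let $X$ be the set of complex points of a nonsingular projective real algebraic surface. Assume that $X$ is connected and $H_1(X;\mathbb Z/2)=0$. Let $c$ be complex conjugation and let $F\neq\varnothing$ be its fixed set. The map $c$ preserves the orientation of $X$.

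The quotient $Y=X/c$ is a closed oriented 4-manifold. Let $p\colon X\to Y$ be the projection, and let $p^!\colon H_2(Y;\mathbb Z)\to H_2(X;\mathbb Z)$ be the Poincaré dual of $p^*$.

A $c$-invariant algebraic curve $C\subset X$ is *admissible* if $[C]=[F]$ in $H_2(X;\mathbb Z/2)$. Curves are reduced, but may be singular, reducible or empty.

**Linking numbers.** By Poincaré duality, $H_3(X)=0$ over $\mathbb Z$ and over $\mathbb Z/2$. So a 2-boundary $Z=\partial M$ and a 1-cycle $\lambda$ disjoint from it have a linking number $\operatorname{lk}(\lambda,Z)=\lambda\cdot M$, independent of $M$. We fix the sign by $\operatorname{lk}(\partial D,Z)=Z\cdot D$, and write $\operatorname{lk}_2$ for the mod 2 version.

**Test loops** [V, §3.4]. Take points $x_1,x_2\in F\setminus C$ with local orientations of $F$. Let $D_j$ be a small normal disc at $x_j$ on which $c$ acts as $-1$, oriented so that $F\cdot D_j=1$. Let $u_j$ be half of its boundary, so that $\partial D_j=u_j+cu_j$. Join the initial point of $u_1$ to that of $u_2$ by a path $s$ in $X\setminus(F\cup C)$. The *test loop* is
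$$\lambda=s+u_2-cs-u_1 .$$

**Theorem** (Viro [V, §2.2, §3.2, 3.4.A, 3.2.B, 2.4.A, 3.5.A]). *For every admissible $C$, the surface $F\setminus C$ has a canonical pair of opposite orientations, called complex orientations. They have the following properties, the first of which determines them.*

**(a)** *Local orientations at $x_1,x_2$ belong to the same complex orientation if and only if $\operatorname{lk}_2(\lambda,F+C)=0$.*

**(b)** *A complex orientation is reversed across every arc of $F\cap C$.*

**(c)** *If $C=\varnothing$, an orientation $o$ of $F$ is complex if and only if its fundamental class $[F_o]$ lies in $2p^!H_2(Y;\mathbb Z)$.*

**(d)** *Let $o_1,o_2$ be complex orientations for admissible curves $C_1,C_2$. The sign $o_1/o_2$ on $F\setminus(C_1\cup C_2)$ is the same at $x_1$ and $x_2$ if and only if $\operatorname{lk}_2(\lambda,C_1+C_2)=0$. Equivalently, the two parts where this sign is $+1$ and $-1$ lie under the fixed sets of the two lifts of $c$ to the double covering branched along $C_1+C_2$.*

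### Previous proofs

The simplest proof I know is Viro's. Generalizations to higher dimensions and higher structures are due to Kalinin [Ka] and Degtyarev [D], and use more machinery. See [DK] for a survey of the equivariant methods.

Viro's proof uses a separate argument for each step:

- The construction lifts $c$ to a double covering branched along $F\cup C$. It relies on a classification of branched coverings, quoted without proof, and on its extension to a singular branch locus.
- Part (a) is proved by lifting paths. Viro remarks that (a) can also be verified directly and used as the definition.
- Part (b) uses a local normal form and a comparison with the global example $\mathbb RP^2$.
- Part (c) uses a cyclic 4-fold branched covering of $Y$ and duality over $\mathbb Z/4$. Both directions of the comparison with the first construction are left to the reader.

### What is new

The theorem is Viro's; the contribution here is the proof. It rests on the following rule.

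> Lift $F+C$ to a $c$-invariant integral boundary $Z$. Orient each triangle of $F$ so that its coefficient in $Z$ is $1$ mod $4$.

The lift is obtained by two parity corrections. Part (b) is then one coefficient of the equation $\partial Z=0$. Parts (a) and (d) come from a one-line identity. Part (c), which needed the 4-fold covering, becomes a rewriting of the rule. Empty, nonsingular and singular curves are treated together.

The proof, in §2, needs no covering, exact sequence or model example. Coverings appear only in §3, to translate the result into Viro's wording. Section 4 proves the supplementary statements on Spin and Pin$^-$ structures that [V] announces. No result of [V] is assumed.

The test loop and the idea of reading an orientation over $\mathbb Z/4$ are Viro's. Alternating the operators $1-c$ and $1+c$ is the standard device of Smith theory [B, Ch. III].

## 2. Proof of the theorem

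### Conventions

Triangulate $X$ semialgebraically so that $c$ is simplicial, $F$ and $C$ are subcomplexes, and the simplices not in $F$ are exchanged in pairs.

Such a triangulation comes from the usual triangulation theorem: a compact semialgebraic set has a semialgebraic triangulation in which finitely many given closed semialgebraic subsets are subcomplexes [BCR, Thm. 9.2.1]. Apply this to $Y$, which is embedded semialgebraically by $[z]\mapsto(\operatorname{Re}(z_j\bar z_k)/|z|^2)_{j,k}$. Then subdivide barycentrically and lift to $X$.

Chains are integral and $\equiv$ means congruence mod 2, unless stated otherwise. We also write $X$ for its fundamental cycle, so that $cX=X$, and $F$, $C$ for their mod 2 fundamental cycles. The coefficient of an oriented triangle $t$ in a chain $Z$ is $Z(t)$.

### The invariant chain

**Lemma 1.** *Every $c$-invariant mod 2 boundary $B$ of dimension 2 is the reduction of a $c$-invariant integral boundary $Z$.*

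*Proof.* In dimensions 3 and 4 all simplices come in pairs $\sigma,c\sigma$. In these dimensions, for either sign:

$(*)$ If $cV=\pm V$ and $(1\pm c)U\equiv V$, we can change $U$ by an even chain so that $(1\pm c)U=V$.

Indeed, in each pair keep the coefficient $U(c\sigma)$, and replace $U(\sigma)$ by $V(\sigma)\mp U(c\sigma)$, which has the same parity.

Choose a 3-chain $M$ with $\partial M\equiv B$. Then $(1-c)M$ is a cycle mod 2. Since $H_3(X;\mathbb Z/2)=0$, there is a 4-chain $H$ with
$$(1-c)M\equiv\partial H. \tag{1}$$
Applying $1+c$ shows that $(1+c)H$ is a cycle mod 2. Since $X$ is connected,
$$(1+c)H\equiv kX,\qquad k\in\{0,1\}. \tag{2}$$

By $(*)$, change $H$ so that (2) is an equality. Taking boundaries gives $c\,\partial H=-\partial H$. By $(*)$ again, change $M$ so that (1) is an equality. Taking boundaries gives $(1-c)\partial M=0$. Put $Z=\partial M$. ∎

### The orientation, and part (b)

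Apply Lemma 1 to $B=F+C$. Since $\dim(F\cap C)\le1$, every triangle of $F$ has an odd coefficient in $Z$. So exactly one of its two orientations has coefficient $1$ mod $4$. Call this choice $o_Z$. Clearly $o_{-Z}=-o_Z$.

Let $e$ be an oriented edge of $F$. The triangles containing $e$ are two triangles $t,t'$ of $F$ and some pairs $r,cr$. Orient all of them so that $e$ occurs positively in their boundaries. The coefficient of $e$ in $\partial Z=0$ is
$$Z(t)+Z(t')+2\sum_{\text{pairs}}Z(r)=0 .$$
Here $Z(r)$ is odd exactly when $r\subset C$.

If $e\not\subset C$, no pair lies in $C$. Then $Z(t)\equiv Z(-t')\pmod 4$, which says that $o_Z$ is coherent across $e$. Hence $o_Z$ is an orientation of $F\setminus C$.

If $e\subset C$, exactly one pair lies in $C$, because a general point of $e$ is a nonsingular point of $C$. Then $Z(t)\not\equiv Z(-t')\pmod 4$, so $o_Z$ is reversed across $e$. This is (b).

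### Canonicity, and parts (a) and (d)

Call a test loop *generic* if each $x_j$ is interior to a triangle $t_j$, each $D_j$ meets the 2-skeleton only at $x_j$, and $s$ misses the 2-skeleton. Give $t_j$ the local orientation chosen at $x_j$.

Any test loop becomes generic after we move the $x_j$ slightly, shrink the discs and perturb $s$. This does not change $\operatorname{lk}_2(\lambda,F+C)$.

**Lemma 2.** *For any invariant integral 2-boundary $Z$ and any generic test loop,*
$$Z(t_2)-Z(t_1)=2\operatorname{lk}(\lambda,Z).$$

*Proof.* We have $\lambda+c\lambda=\partial D_2-\partial D_1$. Link both sides with $Z$. On the right, $\operatorname{lk}(\partial D_j,Z)=Z(t_j)$. On the left, $\operatorname{lk}(c\lambda,Z)=\operatorname{lk}(\lambda,Z)$, because $c$ preserves $Z$ and the orientation of $X$. ∎

For our $Z$, the lemma says that $Z(t_1)\equiv Z(t_2)\pmod 4$ if and only if $\operatorname{lk}_2(\lambda,F+C)=0$. This is (a) for the pair $\pm o_Z$. The criterion mentions neither $Z$ nor the triangulation, so the pair $\pm o_Z$ is canonical.

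Adding the criteria for $C_1$ and $C_2$, with a test loop that avoids both curves, gives the criterion in (d).

### Part (c)

Let $C=\varnothing$. By what we have proved, $o$ is complex if and only if some boundary $Z$ is invariant, reduces to $F$ mod 2, and has $o_Z=o$.

These three conditions say that $F_o-Z$ is invariant, is even off $F$, and is divisible by 4 on $F$. Since $(1+c)t=2t$ for $t\subset F$, they say exactly that $F_o-Z=2(1+c)N$ for some chain $N$.

The transfer $\tau\colon p\sigma\mapsto(1+c)\sigma$ is an injective chain map from $C_*(Y)$ onto $(1+c)C_*(X)$. So $o$ is complex if and only if $F_o-2\tau\delta$ is a boundary for some 2-chain $\delta$ of $Y$. Such a $\delta$ is a cycle, because $\tau$ is injective.

Finally, $\tau$ induces $p^!$. Indeed, $\tau$ sends the fundamental cycle of $Y$ to that of $X$, and $\tau(y\frown\varphi)=\tau y\frown p^*\varphi$ for vertex orderings pulled back from $Y$. This proves (c). ∎

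## 3. Viro's wording, and three corollaries

### Translation into coverings

Let $B$ be $F+C$ or $C_1+C_2$. Away from $B$, the double covering branched along $B$ is the covering with monodromy $\operatorname{lk}_2(\,\cdot\,,B)$. This monodromy is $c$-invariant, so $c$ has two lifts $c_\pm$, which differ by the deck transformation.

Each half-circle $u_j$ *selects* one of the two lifts, namely the one that sends the start of a lift of $u_j$ to its end. Lift $s$ to $\tilde s$, so that the lifts of $cs$ are $c_\pm\tilde s$. Then $u_1$ and $u_2$ select the same lift of $c$ exactly when $\lambda$ lifts to a closed loop, that is, when $\operatorname{lk}_2(\lambda,B)=0$.

- For $B=F+C$, the selected lift rotates the disc over $D_j$ by $+\pi/2$. Viro defines his orientations by this rotation. By (a), they coincide with ours.
- For $B=C_1+C_2$, the covering is trivial over $D_j$, and the selected lift is the one that fixes the points over $x_j$. This gives the equivalent form of (d).

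### Corollaries

**1.** *If $C$ is admissible, then $F\cap C$ is Poincaré dual to $w_1(F)$* [V, 3.2.C]. This follows at once from (b).

**2.** *If $F$ bounds mod 2, then $\chi(F)\equiv0\pmod 8$* (Kharlamov [Kh]; [V, 2.3.A]). Multiplication by $i$ identifies the tangent and normal bundles of $F$, reversing orientation. So by (c),
$$-\chi(F)=[F_o]^2=4(p^!\delta)^2=8\,\delta^2 .$$

**3.** *A union of components of $F$ that bounds mod 2 in $X$ is empty or all of $F$* (compare [V, 1.3.A]). Lift the union by Lemma 1. By Lemma 2, all coefficients of the lift on $F$ have the same parity.

## 4. Supplement: the Spin and Pin$^-$ structures

Viro describes these structures in [V, §§4.2–4.3] and omits the verification. For completeness we supply it, by the usual cut-and-paste method for quadratic forms (compare [KT, §3]).

Pin$^-$ structures on a closed surface $F$ correspond canonically to functions $q\colon H_1(F;\mathbb Z/2)\to\mathbb Z/4$ satisfying
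$$q(a+b)=q(a)+q(b)+2\,a\cdot b \tag{3}$$
[KT, §3]. On an oriented surface such a $q$ is even, and the forms $q/2$ correspond to Spin structures [J].

Let $C$ be admissible and nonsingular, possibly empty. A *system* $\gamma$ is a union of $k(\gamma)$ disjoint directed smooth circles in $F$, transverse to $F\cap C$. Its small shift $\gamma^+$ in the direction $i\dot\gamma$ misses $F\cup C$. Put
$$q(\gamma)=2\operatorname{lk}_2(\gamma^+,F+C)+2k(\gamma)+|\gamma\cap C|\ \in\mathbb Z/4 .$$
This is Viro's formula, with the linking number taken with the bounding cycle $F+C$.

**Proposition.** *The value $q(\gamma)$ depends only on the class of $\gamma$ in $H_1(F;\mathbb Z/2)$, and $q$ satisfies (3). Thus $F$ has a canonical Pin$^-$ structure, which for $C=\varnothing$ gives a Spin structure for each complex orientation. The form depends only on the real linear equivalence class of $C$.*

*Proof.* The function $q$ is additive over components. It does not depend on their directions, since reversing a circle replaces its shift by the conjugate loop. In local holomorphic coordinates $(z,w)$ defined over $\mathbb R$, we may take the shift to be $\gamma+i\varepsilon\dot\gamma$.

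*Isotopy.* A generic isotopy fails to be transverse to $F\cap C$ only at simple tangencies. These are modelled by $C=\{w=0\}$ and $\gamma_a(\theta)=(\theta,\theta^2+a)$. On the shifted curve $w=\theta^2+a+2i\varepsilon\theta$, so the shift crosses $C$ once as $a$ passes $0$. At the same time $|\gamma\cap C|$ changes by 2. Hence $q$ is unchanged.

*Local moves.* In a small coordinate ball disjoint from $C$, the complement of $F$ retracts onto the circle of directions of the imaginary part. So modifying a directed curve there changes the linking number by the change in the number of full turns of its tangent vector.

The birth or death of a small circle, or a saddle move respecting directions, changes both the number of turns and $k$ by one. These moves therefore preserve $q$.

Smoothing a crossing according to the directions keeps the number of turns and changes the number of closed curves by one. Let $\alpha,\beta$ be systems that cross transversally away from $C$, and let $\alpha*\beta$ be the result of smoothing all crossings. Then
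$$q(\alpha*\beta)=q(\alpha)+q(\beta)+2|\alpha\cap\beta| . \tag{4}$$

*Boundaries.* We claim that $q(\partial R)=0$ for every compact subsurface $R\subset F$.

If $R$ is orientable, a generic Morse function on $R$ builds $\partial R$ from the empty system by isotopies and the moves that preserve $q$.

If $R$ is a Möbius band with core $\alpha$, then $\partial R$ is isotopic to $\alpha*\alpha'$, where $\alpha'$ is a nearby copy of $\alpha$ crossing it once. By (b), $|\alpha\cap C|$ is odd. So $q(\alpha)$ is odd, and $q(\partial R)=2q(\alpha)+2=0$.

Any $R$ becomes orientable when suitable disjoint Möbius bands are removed, so the claim follows by additivity.

*Homology.* Let $\alpha_1,\alpha_2$ be homologous mod 2, and choose a generic system $\beta$ in the same class. Each $\alpha_j*\beta$ bounds a subsurface. By (4), $q(\alpha_j)=-q(\beta)-2[\beta]^2$ for $j=1,2$. So $q$ is defined on homology, and (4) gives (3).

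*Change of curve.* Let $C_1-C_2$ be the divisor of a real rational function $f$, and put $n_j=|\gamma\cap C_j|$ for a generic system $\gamma$. Along $\gamma^+$, the argument of $f$ changes by $-\pi$ near each zero on $\gamma$ and by $+\pi$ near each pole. So its winding number is $(n_2-n_1)/2$.

Modulo 2 this winding number equals $\operatorname{lk}_2(\gamma^+,C_1+C_2)$, because the preimage under $f$ of a generic ray has boundary $C_1+C_2$. The two forms therefore differ on $\gamma$ by $(n_2-n_1)+(n_1-n_2)=0$. ∎
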